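\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\calclayout

\title{A short proof of the Reidemeister type theorem for petal diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colton, Glover, Hughes and Sandberg showed that trivial petal additions, trivial petal deletions and crossing exchanges connect any two petal permutations of the same oriented knot. We give a short proof of their theorem. We read a petal permutation from a long knot diagram by slicing it with horizontal lines, and we check that the result is invariant up to these moves. No basepoint is ever moved, and crossing exchanges are needed in only two local situations.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{petal diagram} of an oriented knot is a projection in the shape of a rose, with $2n+1$ unnested loops and a single multiple point at the center. Orient the rose counterclockwise, and number the strands through the center $0,1,\ldots,2n$ from the top down. Listing these numbers in the order in which the knot visits the strands gives a cycle $\sigma=(p_0p_1\cdots p_{2n})\in S_{2n+1}$, called a \emph{petal permutation}, which determines the knot. (Numbering from the bottom up would mirror all of the knots at once, and would not affect the theorem below.)

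Petal diagrams are due to Adams et al.\ \cite{adams}, who showed that every knot has one. They underlie the Petaluma model of random knots; see \cite{ehln}. Colton, Glover, Hughes and Sandberg \cite{cghs} found moves on petal permutations which preserve the knot type, and proved that these moves suffice. We recall the moves in Section~\ref{sec:moves}.

\begin{theorem}[{\cite[Theorem~1]{cghs}}]
\label{thm:main}
If two petal permutations $\sigma\in S_{2n+1}$ and $\sigma'\in S_{2n'+1}$ represent isotopic oriented knots, then some finite sequence of trivial petal additions, trivial petal deletions and crossing exchanges takes $\sigma$ to $\sigma'$.
\end{theorem}

The only earlier proof that we know of is the one in \cite{cghs}. It is summarized by Vernitski \cite{vernitski}, who shows by computer search that the number of petals must sometimes increase along such a sequence. That proof equips a knot diagram with a basepoint and with an \emph{axis}, a curve which separates the ascending crossings from the descending ones. Most of the work lies in showing that these two choices do not matter. Arbitrary axes are compared by removing bigons, and the basepoint is moved by an analysis of ten configurations. Axes and basepoints are then fitted to each move in Polyak's generating set \cite{polyak}.

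Here we avoid these steps. We use long diagrams, so that the basepoint stays at infinity, and we allow only axes which run back and forth along horizontal lines. Two such axes are compared by a parity count. What remains is to slide one crossing past two consecutive lines, and this takes one crossing exchange. Apart from general position, the only result we quote is the classical Reidemeister theorem in its form for long knots.

Several ingredients are borrowed. The separating axis comes from \cite{adams}, and Lemma~\ref{lem:rose} is a version in coordinates of the correspondence described in \cite{adams}, \cite[Section~2]{ehln} and \cite[Section~3]{cghs}. From \cite{cghs} we take the plan of reducing to Reidemeister's theorem, the view of a crossing exchange as a crossing sliding along two parallel strands, and the observation that the axis can avoid an $R1$ or $R2$ move. Cutting a diagram along horizontal lines is a standard device in the theory of tangles; see \cite[Chapter~1]{cdm}.

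In Section~\ref{sec:sliced} we define sliced diagrams and show that they produce every petal permutation. In Section~\ref{sec:modifying} we recognize the moves of Section~\ref{sec:moves} in sliced diagrams, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

\section{Moves on petal permutations}
\label{sec:moves}

The definitions in this section are those of \cite[Section~2]{cghs}. A petal permutation $\sigma$ is written as a word $p_0p_1\cdots p_{2n}$, which is determined up to cyclic rotation.

\subsection{Trivial petals}
Suppose that two cyclically adjacent letters of $\sigma$ are $m$ and $m+1$, in either order. A \emph{trivial petal deletion} erases them and lowers every larger letter by $2$. A \emph{trivial petal addition} is the inverse operation.

\subsection{Crossing exchanges}
Each word $p_0p_1\cdots p_{2n}$ for $\sigma$ divides the letters into \emph{left-pairs}
\[
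(p_0),\ (p_1,p_2),\ \ldots,\ (p_{2n-1},p_{2n}),
\]
and also into \emph{right-pairs}
\[
(p_0,p_1),\ \ldots,\ (p_{2n-2},p_{2n-1}),\ (p_{2n}).
\]
The singletons count as pairs. Choose any word for $\sigma$ and one of these two families. Suppose that for some $w\geq m+2$ the family has one pair with letters $\{m,w+1\}$ and another with letters $\{m+1,w\}$. Suppose also that each pair of the family is contained in or disjoint from the (possibly empty) interval $[m+2,w-1]$. A \emph{crossing exchange} then switches $m$ with $m+1$ and $w$ with $w+1$. This move is its own inverse.

We write $\sigma\sim\sigma'$ if $\sigma$ and $\sigma'$ are related by a finite sequence of the moves above.

\section{Sliced diagrams and permutations}
\label{sec:sliced}

\subsection{Long diagrams}
A \emph{long diagram} $D$ is a smooth oriented immersed line in the $xy$-plane, with finitely many ordinary crossings, which agrees outside a compact set with the $y$-axis directed downward. Joining its ends by a large arc gives an oriented knot, the \emph{closure} of $D$. All planar isotopies will be compactly supported. We use Reidemeister's theorem \cite{reidemeister} in the following standard form; see \cite[Chapter~1]{cdm} for long knots and their correspondence with closed knots.

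\begin{theorem}
\label{thm:reidemeister}
Long diagrams whose closures are isotopic oriented knots are related by a finite sequence of planar isotopies and Reidemeister moves $R1$, $R2$ and $R3$.
\end{theorem}

A crossing of $D$ is \emph{descending} if $D$ first passes through it on the over-strand, and \emph{ascending} otherwise. We call this the \emph{type} of the crossing. We say that $D$ is \emph{generic} if its crossings have distinct $y$-coordinates. A small planar isotopy makes any long diagram generic.

\subsection{Slicings}
\label{subsec:slicings}
Let $H$ consist of an odd number of horizontal lines $H_1,\ldots,H_k$, numbered from the top, which are transverse to $D$ and miss its crossings. They cut the plane into \emph{strips} $T_0,\ldots,T_k$, also numbered from the top. The strips other than the half-planes $T_0$ and $T_k$ are \emph{inner}. We give the even strips descending type and the odd strips ascending type. If every crossing lies in a strip of its own type, we call $H$ a \emph{slicing} of $D$, and $(D,H)$ a \emph{sliced diagram}.

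Every generic diagram has a slicing. Indeed, almost every horizontal line is transverse to $D$. Moving down the plane, draw a line whenever the next crossing has the wrong type for the current strip, and draw one more at the bottom if this is needed to make the total odd. By treating a whole band as though it were one crossing, the same procedure gives the following.

\begin{itemize}
\item[$(*)$] Let $N$ be a closed horizontal band, and suppose that the crossings outside $N$ have distinct $y$-coordinates. Then we can choose an odd number of lines outside $N$ so that each crossing outside $N$ lies in a strip of its own type, and $N$ lies in a strip of whichever type we prescribe.
\end{itemize}

\subsection{The permutation of a sliced diagram}
Read $H_1$ from left to right, then $H_2$ from right to left, and so on alternately. Number the points of $D\cap H$ by $0,1,2,\ldots$ as they are read, and call these numbers \emph{levels}. Each line meets $D$ an odd number of times, so the number of points is odd. Listing the levels in the order in which $D$ visits them gives a word $p_0p_1\cdots p_{2n}$, and hence a petal permutation $\sigma(D,H)$.

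The lines cut $D$ into pieces, which we call \emph{arcs}. The following two facts are immediate from the definitions.

\begin{itemize}
\item[(A)] Successive arcs lie alternately in even and odd strips, starting in $T_0$. Thus the arcs in even strips correspond, by the levels of their endpoints, to the left-pairs of $p_0p_1\cdots p_{2n}$. The arcs in odd strips correspond to the right-pairs.
\item[(B)] The levels on the boundary of an inner strip $T_i$ form an interval. They increase along $H_i$ toward one end of the strip, and continue to increase along $H_{i+1}$ away from that end. We call this end the \emph{turn} of $T_i$. It is on the right if $i$ is odd, and on the left if $i$ is even.
\end{itemize}

\begin{lemma}
\label{lem:rose}
Every petal permutation $\sigma$ equals $\sigma(D,H)$ for some sliced diagram $(D,H)$ such that $D$ is generic and its closure is the knot represented by $\sigma$.
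\end{lemma}

\begin{proof}
Write $\sigma=(p_0\cdots p_{2n})$ and $q=2n+1$, and let $\theta_0<\cdots<\theta_{2n}$ be the zeros of $\cos q\theta$ in $[0,\pi]$. Choose a smooth $\pi$-periodic function $h$, positive on $(0,\pi)$, with $h(0)=0$ and $h(\theta_j)=p_j+1$. Consider the closed curve
\[
(x,y,z)=\bigl(h(\theta),\ \cos q\theta\,\sin\theta,\ \cos q\theta\,\cos\theta\bigr),\qquad 0\leq\theta\leq\pi .
\]
Its projection to the $yz$-plane is the rose with $q$ petals, which passes through its center at the times $\theta_j$. Viewed from the negative $x$-direction, this is the petal diagram with permutation $\sigma$.

For generic $h$, the projection to the $xy$-plane is an ordinary knot diagram. It meets the $x$-axis transversely, at $x=0,\,p_0+1,\ldots,\,p_{2n}+1$ in this order. On $(0,\pi)$ we have $z=y\cot\theta$, and $\cot\theta$ is decreasing. So at a crossing with $y>0$ the earlier strand is on top, while at a crossing with $y<0$ the later strand is on top.

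The diagram lies in the half-plane $x\geq 0$. It touches the $y$-axis only at the origin, where it passes from $y<0$ to $y>0$. Cut it open there, and extend the initial end up the $y$-axis and the final end down the $y$-axis. The result is a long diagram $D$ with the required closure. The $x$-axis alone is a slicing $H$ of $D$, and $\sigma(D,H)=\sigma$. This remains true after a small planar isotopy which makes $D$ generic.
\end{proof}

\section{Modifying sliced diagrams}
\label{sec:modifying}

\subsection{Trivial petals and sliced diagrams}
By a \emph{pocket} we mean either a whole inner strip, or the part of an inner strip which lies between its turn and a vertical segment that spans the strip and misses $D$.

\begin{lemma}
\label{lem:pocket}
If a pocket contains no crossings, then the levels on its boundary can be removed from $\sigma(D,H)$ by trivial petal deletions.
\end{lemma}

\begin{proof}
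By (B) these levels form an interval, and they occur in order around the boundary of the pocket. The arcs in the pocket divide them into pairs of adjacent letters of $\sigma(D,H)$. The arcs are disjoint, so no two of these pairs interleave. An innermost pair therefore consists of consecutive levels. Delete it and repeat.
\end{proof}

\begin{lemma}
\label{lem:slicing}
If $H$ and $H'$ are slicings of the same long diagram $D$, then $\sigma(D,H)\sim\sigma(D,H')$.
\end{lemma}

\begin{proof}
The horizontal lines through the crossings of $D$ cut the plane into regions, which we call \emph{gaps}. In any slicing, the parity of the number of lines above a crossing is determined by its type, and the total number of lines is odd. So in each gap the numbers of lines of $H$ and of $H'$ have the same parity.

Removing or inserting two consecutive lines within a gap gives another slicing, in which all of the other lines are read in the same directions as before. By Lemma~\ref{lem:pocket} this preserves the permutation up to $\sim$. We may therefore assume that $H$ and $H'$ have at most one line in each gap, and then they occupy the same gaps. To replace a line $\ell$ by another line $\ell'$ in its gap, insert $\ell'$ together with a line $\ell''$ between $\ell$ and $\ell'$, and then remove $\ell$ and $\ell''$.
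\end{proof}

When $D$ has a slicing $H$, we may thus write $[D]$ for the $\sim$-class of $\sigma(D,H)$.

\subsection{Crossing exchanges and sliced diagrams}
Let $a$ and $b$ be disjoint embedded arcs of $(D,H)$ which run across an inner strip $T$, from one boundary line to the other. We call them \emph{parallel} if their endpoints are neighbors on both lines. Name them so that $b$ is nearer to the turn. By (B) their endpoints have levels $\{m,w+1\}$ and $\{m+1,w\}$ respectively, for some $w\geq m+2$. Moreover, the interval $I=[m+2,w-1]$ consists of the levels on $\partial T$ between $b$ and the turn.

Let $\sigma=\sigma(D,H)$, and let $\sigma^*$ be the result of switching $m$ with $m+1$ and $w$ with $w+1$. We say that $\sigma^*$ is obtained by \emph{interchanging $a$ and $b$}.

\begin{lemma}
\label{lem:exchange}
We have $\sigma\sim\sigma^*$ in each of the following situations.
\begin{enumerate}
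\item[(i)] No crossing lies on $b$.
\item[(ii)] The interval $I$ consists of the levels on the boundary of a pocket of $T$ without crossings, and one more level $v$. Moreover, if $e$ is the arc in $T$ with an endpoint at level $v$, then along $D$ this point has $e$ on one side and both $a$ and $b$ on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (A), the arcs in $T$ all belong to the same family of pairs. A pair of this family which meets $I$ is an arc in $T$ with an endpoint between $b$ and the turn. Since this arc does not cross $b$, its other endpoint also lies there. Thus $\sigma^*$ is obtained from $\sigma$ by a crossing exchange.

(ii) Delete the levels of the pocket by Lemma~\ref{lem:pocket}. The same deletions apply to $\sigma^*$, and they reduce $I$ to the single letter which we still call $v$. The arcs $e$, $a$ and $b$ lie in one strip. So by (A), an even number of letters lie between $v$ and $a$ in the word read along $D$, and likewise between $v$ and $b$. The deletions preserve these parities.

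If $v$ precedes $a$ and $b$, rotate the word so that $v$ comes first. Then $(v)$, $a$ and $b$ are left-pairs. If $v$ follows $a$ and $b$, rotate the word so that $v$ comes last. Then $(v)$, $a$ and $b$ are right-pairs. In either case the singleton $(v)$ is the only pair of its family which meets the interval, so interchanging $a$ and $b$ is a crossing exchange.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We now show that $[D]$ is unchanged by the operations in Theorem~\ref{thm:reidemeister}. Each part of Lemma~\ref{lem:exchange} is used once, as shown in Figure~\ref{fig:slides}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,
  strand/.style={thick,rounded corners=3pt},
  reading/.style={dashed,->,rounded corners=4pt}]
\begin{scope}
\draw[strand] (0,3.5)--(0,3)--(1,2.2)--(1,-0.5);
\draw[strand] (1,3.5)--(1,3)--(0,2.2)--(0,-0.5);
\draw[strand] (2,3.5)--(2,1.9)--(3,1.1)--(3,-0.5);
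\draw[strand] (3,3.5)--(3,1.9)--(2,1.1)--(2,-0.5);
\draw[reading] (-0.6,2.05)--(3.6,2.05)--(3.6,0.95)--(-0.6,0.95);
\node at (-0.2,2.6) {$c$};
\node at (1.7,1.5) {$d$};
\node at (4.3,1.5) {$\leftrightarrow$};
\end{scope}
\begin{scope}[shift={(5.6,0)}]
\draw[strand] (0,3.5)--(0,0.8)--(1,0)--(1,-0.5);
\draw[strand] (1,3.5)--(1,0.8)--(0,0)--(0,-0.5);
\draw[strand] (2,3.5)--(2,1.9)--(3,1.1)--(3,-0.5);
\draw[strand] (3,3.5)--(3,1.9)--(2,1.1)--(2,-0.5);
\draw[reading] (-0.6,2.05)--(3.6,2.05)--(3.6,0.95)--(-0.6,0.95);
\node at (-0.2,0.4) {$c$};
\node at (1.7,1.5) {$d$};
\end{scope}
\begin{scope}[shift={(12.4,0)}]
\draw[strand] (0,3.5)--(0,3)--(2,1)--(2,-0.5);
\draw[strand] (1,3.5)--(1,3)--(0,2)--(0,1)--(1,0)--(1,-0.5);
\draw[strand] (2,3.5)--(2,2)--(0,0)--(0,-0.5);
\draw[reading] (-0.6,3)--(2.8,3)--(2.8,1)--(-0.6,1);
\node[above] at (0,3.5) {$e$};
\node[above] at (1,3.5) {$a$};
\node[above] at (2,3.5) {$b$};
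\fill (2,1) circle (0.12);
\node at (2.4,0.55) {$v$};
\node at (3.6,1.5) {$\leftrightarrow$};
\end{scope}
\begin{scope}[shift={(17.4,0)}]
\draw[strand] (0,3.5)--(0,2)--(2,0)--(2,-0.5);
\draw[strand] (1,3.5)--(1,3)--(2,2)--(2,1)--(1,0)--(1,-0.5);
\draw[strand] (2,3.5)--(2,3)--(0,1)--(0,-0.5);
\draw[reading] (-0.6,2)--(2.8,2)--(2.8,0)--(-0.6,0);
\node[above] at (0,3.5) {$e$};
\node[above] at (1,3.5) {$a$};
\node[above] at (2,3.5) {$b$};
\end{scope}
\end{tikzpicture}
\caption{A crossing passes through a strip of the opposite type, during a planar isotopy (left) and during an $R3$ move (right). The dashed paths show the two lines of the strip in the order in which they are read. Over- and under-strands are not distinguished.}
\label{fig:slides}
\end{figure}

\begin{lemma}
\label{lem:planar}
If generic long diagrams $D_0$ and $D_1$ are related by a planar isotopy, then $[D_0]=[D_1]$.
\end{lemma}

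\begin{proof}
Put the isotopy $D_t$ in general position. Then $D_t$ is generic except at finitely many times. At each of these, exactly two crossings $c$ and $d$ have the same $y$-coordinate, one passing the other, and the horizontal line through them is transverse to every branch of $D_t$. (Any further coincidence has codimension two.)

The types of the crossings do not depend on $t$. Hence a slicing of $D_t$ remains a slicing at all nearby times, with the same permutation, and so $[D_t]$ is locally constant wherever $D_t$ has a slicing. This includes the exceptional times at which $c$ and $d$ have the same type, by $(*)$.

Consider an exceptional time at which $c$ and $d$ have opposite types. Take a thin horizontal band $N$ around them. At all nearby times the diagram meets $N$ in strands on which $y$ is monotone, the only crossings in $N$ are $c$ and $d$, and no strand of $N$ contains both. Use $(*)$ to choose lines outside $N$, valid at all nearby times, which put $N$ in a strip of the type of $c$.

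In a diagram just before the exceptional time, and in one just after it, add two lines in $N$ which enclose $d$ but not $c$. This gives a slicing of each diagram. In one of them $c$ lies above the new lines, and in the other it lies below them. The left-to-right orders of the strands on the new lines are therefore the same in the two diagrams, except that the two strands through $c$ are interchanged on both lines. Between the new lines these two strands are parallel arcs without crossings, so Lemma~\ref{lem:exchange}(i) applies.
\end{proof}

For an arbitrary long diagram $D$ we can now define $[D]$ as the class of any generic diagram planar isotopic to $D$. This agrees with the earlier definition, since a slicing survives a small planar isotopy.

\begin{lemma}
\label{lem:moves}
If long diagrams $D$ and $D'$ differ by a Reidemeister move, then $[D]=[D']$.
\end{lemma}

\begin{proof}
Apply the same planar isotopy to both diagrams, so that the move takes place in a rectangle $Q$ with horizontal and vertical sides. We may assume that the crossings outside $Q$ have distinct y-coordinates and lie outside the horizontal band $N$ spanned by $Q$. The strands in $Q$ join the same endpoints before and after the move. So the common part of $D$ and $D'$ is traversed in the same order, and its crossings keep their types.

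Suppose first that all of the crossings of $D$ and $D'$ in $Q$ have one type. Then $(*)$ gives a common slicing $H$ which misses $N$, and $\sigma(D,H)=\sigma(D',H)$. This covers every $R1$ move. It also covers every $R2$ move, since the same strand is on top at both crossings.

In an $R3$ move any two of the three strands cross once, with the same type before and after the move. It remains to treat the case in which both types occur. Name the strands $a$, $b$ and $e$ so that the two crossings on $e$ have one type, and the crossing of $a$ with $b$ has the other. Then $e$ does not lie between $a$ and $b$ along $D$. Indeed, the three strands of an $R3$ move are stacked as a top, a middle and a bottom strand. If $e$ were visited second, then the strands would be visited from top to bottom or from bottom to top, and all three crossings would have one type. Hence one endpoint $u$ of $e$ has, along $D$, the strand $e$ on one side and both $a$ and $b$ on the other.

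We will put the two crossings on $e$ in an inner strip $T$ of their type. By (B), this type determines the side on which $T$ has its turn. Say that the turn is on the right; otherwise exchange left and right in the rest of the proof. Choose the initial planar isotopy so that the strands run monotonically between the top and the bottom of $Q$, as in the braid relation. By first rotating the disk of the move, we can bring any one of the six endpoints to the bottom right position, and we put $u$ there. After possibly renaming $a$ and $b$, or $D$ and $D'$, the successive left-to-right orders of the strands from the top of $Q$ to the bottom are
\[
\begin{aligned}
D\colon&\quad \underline{e\,a\,b},\quad a\,e\,b,\quad \underline{a\,b\,e},\quad b\,a\,e,\\
D'\colon&\quad e\,a\,b,\quad \underline{e\,b\,a},\quad b\,e\,a,\quad \underline{b\,a\,e}.
\end{aligned}
\]

Use $(*)$ to choose lines outside $N$ which put $N$ in a strip of the type of the crossing of $a$ with $b$. In each diagram add two lines in $N$ at the underlined stages. They bound a strip $T$ whose only crossings are the two on $e$, so we obtain slicings $H$ of $D$ and $H'$ of $D'$.

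In $(D,H)$ the strands $a$ and $b$ meet $T$ in parallel arcs, and the underlined orders show that $\sigma(D',H')$ is obtained from $\sigma(D,H)$ by interchanging these arcs. The levels between $b$ and the turn are those of the pocket to the right of $Q$, which has no crossings, together with the level $v$ of the lower endpoint of $e\cap T$. By the choice of $u$, this endpoint has $e\cap T$ on one side along $D$, and both $a$ and $b$ on the other. Lemma~\ref{lem:exchange}(ii) now gives $[D]=[D']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rose} there are long diagrams $D$ and $D'$ with $\sigma\in[D]$ and $\sigma'\in[D']$, whose closures are the knots represented by $\sigma$ and $\sigma'$. These knots are isotopic, so by Theorem~\ref{thm:reidemeister} the two diagrams are related by planar isotopies and Reidemeister moves. Lemmas~\ref{lem:planar} and~\ref{lem:moves} give $[D]=[D']$, and therefore $\sigma\sim\sigma'$.
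\end{proof}

\end{document}
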